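# Artinian narrow sets form a finiteness space: a proof without Ramsey's theorem or choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blute, Cockett, Jacqmin and Scott proved that the artinian and narrow subsets of any poset form a finiteness space. Their proof computes the dual space, using Ramsey's theorem and the axiom of choice. We give a proof of a few lines that uses only the definitions. It is valid in ZF, where none of the three lemmas in the earlier proof is provable. We also give short, complete proofs of their theorems on pomonoids, power series rings, and the category of finiteness spaces and partial functions.

## 1. The theorem and previous work

For a family $\mathcal A$ of subsets of a set $X$, put
$$\mathcal A^\perp=\{u\subseteq X : u\cap a\text{ is finite for every }a\in\mathcal A\}.$$
Following Ehrhard [3], a *finiteness space* is a pair $(X,\mathcal U)$ with $\mathcal U^{\perp\perp}=\mathcal U$.

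As in [2], a subset of a poset is

- *artinian* if it contains no infinite sequence $p_0>p_1>\cdots$;
- *noetherian* if it contains no infinite sequence $p_0<p_1<\cdots$;
- *narrow* if it contains no infinite antichain.

The main theorem of Blute, Cockett, Jacqmin and Scott [2, §4.1] links finiteness spaces to Ribenboim's generalized power series [8].

**Theorem 1.** *Let $P$ be any poset and let $\mathcal U$ be the family of its artinian and narrow subsets. Then $(P,\mathcal U)$ is a finiteness space.*

**The known proof.** Let $\mathcal V$ be the family of noetherian subsets of $P$. The proof in [2] establishes three lemmas:

- (L1) An artinian, noetherian and narrow poset is finite.
- (L2) $\mathcal U^\perp=\mathcal V$.
- (L3) $\mathcal V^\perp=\mathcal U$.

There (L1) is derived from Ramsey's theorem and a characterization of posets without infinite chains that uses choice. Then (L2) is derived from (L1), and (L3) from (L2).

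I know of no other published proof for general posets. Freni [4, §2.2] records the totally ordered case, also by identifying the dual. In set theory, ideals equal to their double orthogonal are called Fréchet ideals. Guevara and Uzcátegui [5] study these, including the ideal of well-ordered subsets of $\mathbb Q$.

**What is new.**

1. Section 2 proves Theorem 1 without (L1)–(L3) or any substitute for them. The fact that every orthogonal is a finiteness structure is standard, and one of our two inclusions already appears in the proof of (L3). The new step is to replace $\mathcal V$ by a smaller family, for which the other inclusion is immediate too.
2. Proposition 2 shows that the saving cannot be obtained by improving the proofs of (L1)–(L3). Each is unprovable in ZF, while our proof works in ZF.
3. Sections 3–5 prove the other theorems of [2] from the definitions. The main further simplification is in Section 5. There the device of Section 2 replaces the long verifications of closedness, completeness and cocompleteness in [2, §3.2].

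## 2. Proof of the main theorem

The operation $\perp$ reverses inclusions, and $\mathcal A\subseteq\mathcal A^{\perp\perp}$. Applying $\perp$ to this inclusion, and also substituting $\mathcal A^\perp$ for $\mathcal A$ in it, gives
$$\mathcal A^{\perp\perp\perp}=\mathcal A^\perp. \tag{1}$$

**Proof of Theorem 1.** Let $\mathcal B$ consist of the antichains of $P$ and the ranges of the infinite sequences $p_0>p_1>\cdots$. By definition, $u\in\mathcal U$ if and only if $u$ contains no infinite member of $\mathcal B$.

Every infinite subset of a member of $\mathcal B$ is again in $\mathcal B$. So $u$ contains an infinite member of $\mathcal B$ if and only if $u\cap b$ is infinite for some $b\in\mathcal B$. Thus $\mathcal U=\mathcal B^\perp$, and (1) gives $\mathcal U^{\perp\perp}=\mathcal U$. ∎

No choice is used. An infinite subset of $\{p_0>p_1>\cdots\}$ is enumerated by listing its indices in increasing order.

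For the comparison with the earlier proof, "finite" has its usual meaning of being in bijection with a natural number.

**Proposition 2.** *If ZF is consistent, it proves none of (L1), (L2), (L3).*

*Proof.* We use Cohen's theorem that, if ZF is consistent, it has a model containing an infinite set $D\subseteq\mathbb R$ with no injection $\mathbb N\to D$ (see [7, Chapter 5]).

In that model take $P=D$ with the usual order. It is narrow because it is a chain. It is artinian and noetherian because it contains no injective sequence. So (L1) fails. Moreover, $D$ is an infinite member of both $\mathcal U$ and $\mathcal V$, so it belongs to neither $\mathcal U^\perp$ nor $\mathcal V^\perp$. Hence (L2) and (L3) fail. ∎

The rest of the paper is not needed for Theorem 1. From here on we work in ZFC.

## 3. Morphisms and tensor products

Write $\mathcal F(X)$ for the structure of a finiteness space $X$. Its members are called *finitary*, and those of $\mathcal F(X)^\perp$ *cofinitary*. Like every orthogonal, both families contain the finite sets and are closed under subsets and finite unions.

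A *morphism* $X\to Y$ is a partial function under which images of finitary sets are finitary and preimages of cofinitary sets are cofinitary. These form the category $\mathsf{FinPf}$. The total morphisms form the subcategory $\mathsf{FinF}$.

The next lemma recognizes morphisms without computing any duals. The equivalence of (a) and (c) is due to Ehrhard [3].

**Lemma 3.** *Suppose $\mathcal F(X)=\mathcal A^{\perp\perp}$ and $\mathcal F(Y)=\mathcal B^\perp$, where $\mathcal B$ covers $Y$. For a partial function $f:X\rightharpoonup Y$, the following are equivalent.*

- (a) *$f$ is a morphism.*
- (b) *$a\cap f^{-1}(b)$ is finite for all $a\in\mathcal A$ and $b\in\mathcal B$.*
- (c) *Every finitary $u$ has finitary image and meets each fibre of $f$ in a finite set.*

One may always take $\mathcal A=\mathcal F(X)$ and $\mathcal B=\mathcal F(Y)^\perp$.

*Proof.* (a)⇒(b). Each $a$ is finitary and each $b$ is cofinitary.

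(b)⇒(c). We have $f^{-1}(b)\in\mathcal A^\perp$, so $u\cap f^{-1}(b)$ is finite. Its image $f(u)\cap b$ is then finite, so $f(u)\in\mathcal B^\perp$. The claim about fibres holds because each fibre lies in some $f^{-1}(b)$.

(c)⇒(a). Let $u$ be finitary and $v'$ cofinitary. Then $u\cap f^{-1}(v')$ is the union of the finite sets $u\cap f^{-1}(y)$ over the finitely many $y\in f(u)\cap v'$. ∎

A *rectangle* in $X\times Y$ is a product of two finitary sets. The space $X\otimes Y$ is $X\times Y$ with the structure $\mathcal R^{\perp\perp}$, where $\mathcal R$ is the family of rectangles.

**Lemma 4** (Ehrhard [3]). *A set $w$ is finitary in $X\otimes Y$ if and only if it lies in a rectangle.*

*Proof.* Subsets of rectangles are finitary. Conversely, let $w$ be finitary and let $u'\subseteq X$ be cofinitary. Form $s\subseteq w$ by choosing one point above each point of $\pi_1(w)\cap u'$. It meets a rectangle $u\times v$ in at most $|u\cap u'|$ points. So $s\in\mathcal R^\perp$, and $s=s\cap w$ is finite.

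Hence $\pi_1(w)\cap u'$ is finite for every such $u'$, so $\pi_1(w)$ is finitary. The same holds for $\pi_2(w)$, and $w\subseteq\pi_1(w)\times\pi_2(w)$. ∎

By Lemmas 4 and 3(c), the product $f\times g$ of two morphisms is a morphism, and the usual associativity, symmetry and unit bijections are isomorphisms. So $\mathsf{FinF}$ and $\mathsf{FinPf}$ are symmetric monoidal. The unit is the one-point space $I$.

## 4. Pomonoids and power series

Abbreviate "artinian and narrow" to *wpo*, and write $E(P)$ for the space of Theorem 1. This section needs one classical fact, found in Higman [6]. We include the standard direct argument.

**Lemma 5.** *A subset of a poset is wpo if and only if every infinite sequence in it has an infinite weakly increasing subsequence.*

*Proof.* A strictly descending sequence has no such subsequence, and neither does an injective sequence in an antichain. This proves "if".

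Now let $(x_i)$ be a sequence in a wpo set, and let $J\subseteq\mathbb N$ be infinite. The set $\{x_i:i\in J\}$ is narrow, so it has finitely many minimal elements. It is artinian, so each of its members lies above one of them. Hence for some $i\in J$ the set
$$J'=\{j\in J: j>i,\ x_j\ge x_i\}$$
is infinite. Start with $J=\mathbb N$, record $i$, replace $J$ by $J'$, and repeat. The recorded indices give the subsequence. ∎

Two consequences follow at once. A monotone image of a wpo set is wpo: lift a sequence and extract a subsequence. A product of two wpo sets is wpo: extract in the first coordinate, then in the second.

A map of posets is *strict* if it preserves $<$. Posets and strict maps form a symmetric monoidal category $\mathsf{StrPos}$ under the componentwise product. A *strict pomonoid* is a partially ordered monoid whose multiplication is strict in each variable. Changing one coordinate at a time shows that these are exactly the monoids in $\mathsf{StrPos}$.

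**Theorem 6** ([2, §4.2]). *With $E(f)=f$, the assignment $E$ is a strict symmetric monoidal functor $\mathsf{StrPos}\to\mathsf{FinF}$. It therefore induces a functor from strict pomonoids to monoids in $\mathsf{FinF}$.*

*Proof.* A strict map is monotone and its fibres are antichains. So it satisfies Lemma 3(c).

A subset of $P\times Q$ is wpo if and only if it lies in a product of two wpo sets. Indeed, the projections of a wpo set are wpo, and so is a product of two wpo sets. By Lemma 4, $E(P\times Q)=E(P)\otimes E(Q)$.

Finally, $E$ sends the one-point poset to $I$ and changes no underlying set or map. So it preserves composition, the structural bijections and the monoid laws. ∎

*Remark.* Unlike Theorem 1, Theorem 6 needs some choice. In the model of Proposition 2, the sets $D$ and $-D$ are wpo in the strict pomonoid $(\mathbb R,+)$. The rectangle $D\times(-D)$ contains infinitely many pairs with sum $0$, so addition is not a morphism.

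The description of the dual is now a by-product.

**Corollary 7.** *(L1), (L2) and (L3) hold.*

*Proof.* The range of a strictly ascending sequence is an infinite wpo set. Conversely, every infinite wpo set contains such a range, by Lemma 5 applied to an injective sequence. This gives (L1). A set lies in $\mathcal U^\perp$ exactly when it has no infinite wpo subset, so (L2) follows too. Theorem 1 then gives (L3). ∎

For a unital ring $R$, not necessarily commutative, let $R\langle X\rangle$ be the additive group of functions $X\to R$ with finitary support.

**Theorem 8** ([2, §4.3]). *If $(M,\mu,\eta)$ is a monoid in $\mathsf{FinPf}$, then $R\langle M\rangle$ is a unital ring under*
$$(ab)(m)=\sum_{\mu(x,y)=m}a(x)b(y).$$

*Proof.* For a morphism $f:X\to Y$ and $a\in R\langle X\rangle$, put $(f_*a)(y)=\sum_{f(x)=y}a(x)$. By Lemma 3(c), each sum has finitely many nonzero terms and $f_*a\in R\langle Y\rangle$.

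For $a\in R\langle X\rangle$ and $b\in R\langle X'\rangle$, define $a\boxtimes b\in R\langle X\otimes X'\rangle$ by $(a\boxtimes b)(x,x')=a(x)b(x')$. The map $f_*$ is additive, and $\boxtimes$ is biadditive and associative. Regrouping finite sums gives
$$(g\circ f)_*=g_*f_*,\qquad f_*a\boxtimes g_*b=(f\times g)_*(a\boxtimes b).$$

Thus $ab=\mu_*(a\boxtimes b)$ is well defined and biadditive, and
$$(ab)c=\bigl(\mu\circ(\mu\times\mathrm{id})\bigr)_*(a\boxtimes b\boxtimes c)=\bigl(\mu\circ(\mathrm{id}\times\mu)\bigr)_*(a\boxtimes b\boxtimes c)=a(bc).$$
Put $e=\eta_*1$, where $1\in R=R\langle I\rangle$. Then $ea=(\mu\circ(\eta\times\mathrm{id}))_*(1\boxtimes a)=a$, and likewise $ae=a$. ∎

For a strict pomonoid $M$, the ring $R\langle E(M)\rangle$ is by definition Ribenboim's ring of generalized power series.

## 5. The category of finiteness spaces and partial functions

**Theorem 9** ([2, §3.2]). *The symmetric monoidal category $\mathsf{FinPf}$ is closed, complete and cocomplete.*

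As in Section 2, we present each required structure as $\mathcal B^\perp$ for a convenient family $\mathcal B$. It is then a finiteness structure by (1), and Lemma 3(b) describes the morphisms into it.

*Proof.* **Closedness.** We use the same function space as [2]. Let $H$ be the set of morphisms $X\to Y$ with nonempty domain. For $u$ finitary in $X$ and $v'$ cofinitary in $Y$, put
$$\langle u,v'\rangle=\{f\in H: u\cap f^{-1}(v')\ne\varnothing\}.$$
These sets cover $H$, as one sees by taking $u$ and $v'$ to be singletons. Give $H$ their orthogonal.

Let $g:Z\times X\rightharpoonup Y$ be a partial function and write $g_z=g(z,-)$. By Lemma 3(b), $g$ is a morphism $Z\otimes X\to Y$ exactly when $(t\times u)\cap g^{-1}(v')$ is finite for all finitary $t,u$ and cofinitary $v'$. A subset of a product is finite exactly when all its sections are finite and only finitely many are nonempty. So the condition is that, for all such $t,u,v'$,

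- (α) $u\cap g_z^{-1}(v')$ is finite for every $z\in t$;
- (β) $u\cap g_z^{-1}(v')$ is nonempty for only finitely many $z\in t$.

Condition (α) says that every $g_z$ is a morphism. Such $g$ correspond bijectively to partial functions $h:Z\rightharpoonup H$, where $h(z)=g_z$ if $g_z$ is nonempty and $h(z)$ is undefined otherwise. Condition (β) then says that every $t\cap h^{-1}\langle u,v'\rangle$ is finite, that is, that $h$ is a morphism.

We obtain a bijection $\mathsf{FinPf}(Z\otimes X,Y)\cong\mathsf{FinPf}(Z,H)$. It commutes with precomposition in $Z$, so $-\otimes X$ has a right adjoint.

**Initial structures.** We adapt the standard method of initial structures [1, §21]. Let $S$ be a set, and let $p_j:S\rightharpoonup Y_j$ be partial functions to finiteness spaces whose domains cover $S$. The sets $p_j^{-1}(v')$, with $v'$ cofinitary in $Y_j$, cover $S$. Give $S$ their orthogonal. By Lemma 3(b),
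$$h:Z\rightharpoonup S\text{ is a morphism}\iff\text{every }p_j\circ h\text{ is a morphism}. \tag{2}$$
Taking $h=\mathrm{id}$ shows that each $p_j$ is a morphism. The index $j$ may range over a proper class, since the sets $p_j^{-1}(v')$ all belong to the power set of $S$.

**Limits.** The category $\mathsf{Par}$ of sets and partial functions is equivalent to that of pointed sets, by adjoining a base point meaning "undefined". So it is complete and cocomplete.

Given a small diagram in $\mathsf{FinPf}$, let $(S,p_j)$ be its limit in $\mathsf{Par}$. The points of $S$ are the compatible tuples that are not undefined in every coordinate, so the domains of the $p_j$ cover $S$. By (2), the initial structure makes $(S,p_j)$ a limit in $\mathsf{FinPf}$.

**Colimits.** Given a small diagram $(X_i)$ in $\mathsf{FinPf}$, let $(C,c_i)$ be its colimit in $\mathsf{Par}$. Call a partial function $k$ from $C$ to a finiteness space *admissible* if every $k\circ c_i$ is a morphism. Admissible maps correspond bijectively to cocones in $\mathsf{FinPf}$.

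Let $S\subseteq C$ be the union of the domains of all admissible maps $k$, with the initial structure for their restrictions $k|_S$. Let $r:C\rightharpoonup S$ be the identity on $S$ and undefined elsewhere.

Every admissible $k$ factors as $k=k|_S\circ r$ with $k|_S$ a morphism, and the factorization is unique because $r$ is onto. Finally, $r$ is itself admissible by (2), since $k|_S\circ r\circ c_i=k\circ c_i$ is a morphism for every admissible $k$. So $(S,r\circ c_i)$ is a colimit in $\mathsf{FinPf}$. ∎
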